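# New bounds on the rates of binary signature codes and $B_t$ codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the upper bound on the rate of binary $t$-signature codes, and of binary $B_t$ codes, for every $t\ge2$. For $t=2,3,4$ the bounds $0.5753$, $0.5626$, $0.4451$ become $0.5746$, $0.4956$, $0.3983$. For large $t$, the main term $\frac1{2t}\log_2(\pi et/2)$ becomes $\frac1{2t}\log_2(\pi t/2)$. We also show that $3$-signature codes of rate $0.3385$ exist. This exceeds Poltyrev's random coding bound for $B_3$ codes.

## 1. Introduction

Logarithms are to base 2, and $h$ is the binary entropy function.

A set $C\subseteq\{0,1\}^n$ is a *$t$-signature code* if no point is a convex combination, with positive coefficients, of each of two distinct subsets of $C$ of size at most $t$. It is a *$B_t$ code* if distinct multisets of $t$ codewords have distinct sums in $\mathbb Z^n$. Let $R(t)$ and $R_B(t)$ be the values of $\limsup_n\frac1n\log\max|C|$ for the two classes. Every $t$-signature code is a $B_t$ code, and the converse holds for $t=2$ [1, §II-D]. In particular $R(t)\le R_B(t)$.

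### Previous results

The best upper bounds on $R(t)$ in the paper of Fan, Gu, Hachimori and Miao [1, §III-B] come from the following bounds on $R_B(t)$.

* Cohen, Litsyn and Zémor [2] proved $R_B(2)\le0.5753$. This is still the bound quoted in 2026 [3].
* For $3\le t\le10$ there are the bounds of D'yachkov and Rykov (see [1, 4]), shown in the table below.
* For $t\ge11$ the bound is $H_t/t$, where $H_t=\frac12\log(\pi et/2)+o(1)$ is the entropy of $\mathrm{Bin}(t,\frac12)$.

Egorova, Fernandez, Kabatiansky and Lee [5] proved $R(t)\ge1/t$. The matrices of Bshouty and Mazzawi [6] give $R(t)=\Omega(\log t/t)$. For $B_t$ codes with $t\ge3$, the best lower bound is Poltyrev's [7] (see also [8]):
$$R_B(t)\ge \rho_t:=\frac1{2t-1}\log\frac{4^t}{\binom{2t}t},\qquad \rho_3=0.3356\ldots$$

A preprint of Gaitan and Madrid [9] states a convolution inequality that would imply upper bounds smaller than ours for $t\ge3$, such as $R_B(3)\le0.4717$. That inequality is false for every number of factors $k\ge2$, as we show in Section 6. Those bounds are therefore not established.

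### New results

**Theorem 1.**

(a) For $2\le t\le10$, both $R(t)$ and $R_B(t)$ lie between the lower bound and the new upper bound in the following table.

| $t$ | lower bound | **new upper bound** | previous upper bound |
|---|---|---|---|
| 2 | 0.5 (known) | **0.57458** | 0.5753 |
| 3 | 0.3385 | **0.4956** | 0.5626 |
| 4 | 0.2672 | **0.3983** | 0.4451 |
| 5 | 0.2247 | **0.3540** | 0.4195 |
| 6 | 0.1952 | **0.3059** | 0.3640 |
| 7 | 0.1734 | **0.2810** | 0.3412 |
| 8 | 0.1565 | **0.2515** | 0.3076 |
| 9 | 0.1429 | **0.2354** | 0.2903 |
| 10 | 0.1318 | **0.2152** | 0.2676 |

(b) For every $t\ge11$ we have $R_B(t)<\frac1{2t}\log(\pi t)\le H_t/t$. As $t\to\infty$,
$$R(t)\le R_B(t)\le\frac{\log(\pi t/2)}{2t}+O(t^{-3/2}).$$

(c) We have $R(t)\ge\rho_t$ for all $t\ge2$, and $R(3)\ge0.3385>\rho_3$.

Thus the upper bound improves for every $t\ge2$. One consequence is $R(3)<\frac12\le R(2)$. For large $t$ a factor of 2 remains between the two bounds.

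The first assertion of (c) is a routine extension of Poltyrev's bound to real weights. The second is new even for $B_3$ codes. The constant $0.57458$ uses a theorem of Salmon stated in Section 4; without that theorem we prove $R_B(2)\le0.57467$.

## 2. A general upper bound

Fix $t\ge3$ and put
$$s=\lceil t/2\rceil,\qquad P(z)=4^{-s}\binom{2s}{s+z},\qquad \gamma=\begin{cases}0&t\text{ even},\\ 1/(2s^2)&t\text{ odd}.\end{cases}$$

**Theorem 2.** Let $U,V$ be jointly distributed random variables with $|U-V|\le s$. Suppose they have the same law, which is symmetric about $0$ and supported on a finite subset of $\mathbb Z$ or of $\mathbb Z+\frac12$. Let $U'$ be an independent copy of $U$, and set
$$E=I(U;V)+\mathbb E\log\frac1{P(U-V)},\qquad \Delta=-\log\mathbb E\,e^{-\gamma(U-U')^2}\ge0,$$
where $I$ is mutual information. Then
$$R_B(t)\le\max\Big\{\frac{E-\Delta}t,\ \frac{E-H(U)}s\Big\}.$$

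The proof counts signed sums of codewords that lie near the origin. For sets of integers this idea goes back to Erdős and Turán [10]; see Green [11] for a Fourier treatment. In the cube, averaging over sign changes shows that such sums are at least as frequent for any code as for the whole cube.

**Lemma 3.** Let $C\subseteq\{0,1\}^n$ be a $B_t$ code of size $M$. Let $\phi$ be a finitely supported probability distribution on $\mathbb Z^n$. Suppose that $\phi$ is invariant under changing the sign of any coordinate, and that $\hat\phi(\theta)=\sum_z\phi(z)e^{i\theta\cdot z}\ge0$ for all $\theta$. Then
$$\sum_z\phi(z)\prod_{j=1}^nP(z_j)\le c_t\max\Big\{M^{-s}\phi(0),\ M^{-t}\sum_z\phi(z)e^{-\gamma\|z\|^2}\Big\},$$
where $c_t$ depends only on $t$.

*Proof.* Write $\bar x=x-(\frac12,\dots,\frac12)$. Let $X_i,Y_i$ be independent uniform codewords, and put $F(\theta)=\mathbb E\,e^{i\theta\cdot\bar X_1}$. By Fourier inversion,
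$$T_k:=\mathbb E\,\phi(X_1+\dots+X_k-Y_1-\dots-Y_k)=\int\hat\phi\,|F|^{2k},$$
where the integral is the average over $[-\pi,\pi]^n$.

*Step 1: comparison with the cube.* Every coordinate of $\bar X_1$ is $\pm\frac12$. Hence the average of $F(\pm\theta_1,\dots,\pm\theta_n)$ over all signs equals $\prod_j\cos(\theta_j/2)$, whatever the code is. Since $\hat\phi$ is nonnegative and invariant under sign changes, Jensen's inequality gives
$$T_s\ge\int\hat\phi(\theta)\prod_j\cos^{2s}(\theta_j/2)=\sum_z\phi(z)\prod_jP(z_j).$$
It remains to bound $T_s$ from above.

*Step 2: cancellations.* Call a tuple of codewords $(x_1,\dots,x_a;y_1,\dots,y_b)$ *reduced* if no $x_i$ equals any $y_j$. Its *value* is $\sum x_i-\sum y_j$. Let $T^*$ be the contribution of reduced tuples to $T_s$.

Each event $X_i=Y_j$ contributes exactly $T_{s-1}/M$ to $T_s$. Hölder's inequality for the measure $\hat\phi$, which has total mass $\phi(0)$, then gives
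$$T_s\le T^*+\frac{s^2}MT_{s-1}\le T^*+\frac{s^2}M\phi(0)^{1/s}T_s^{1-1/s}.$$
So either $T_s\le(2s^2/M)^s\phi(0)$, or $T_s\le2T^*$.

*Step 3: reduced tuples.* Suppose $a+b=t$ and that two reduced tuples $(x;y)$ and $(x';y')$ have the same value. The $B_t$ property gives $x\uplus y'=x'\uplus y$ as multisets. Since the tuples are reduced, $x=x'$ and $y=y'$ as multisets. Thus each value is taken by at most $a!\,b!$ reduced tuples. For even $t$ this gives $T^*\le s!^2M^{-t}$, as required.

Now let $t=2s-1$. A tuple $(x_1,\dots,x_s;y_1,\dots,y_s)$ of value $z$ satisfies
$$\sum_i\langle\bar x_i,z\rangle-\sum_i\langle\bar y_i,z\rangle=\|z\|^2.$$
So one of its $2s$ entries belongs to
$$C_z=\{x\in C:|\langle\bar x,z\rangle|\ge\|z\|^2/(2s)\}.$$
Once this entry and its position are chosen, the other $t$ entries have a prescribed value. Hence at most $2s\,s!^2|C_z|$ reduced tuples have value $z$.

Fix $x$ and change the signs of the coordinates of $z$ at random. By Hoeffding's inequality, the probability that $x\in C_z$ is
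$$\Pr\Big(\Big|\sum_j\pm z_j\Big|\ge\|z\|^2/s\Big)\le2e^{-\|z\|^2/(2s^2)}.$$
Since $\phi$ is invariant under sign changes,
$$T^*\le 2s\,s!^2M^{-2s}\sum_z\phi(z)|C_z|\le4s\,s!^2M^{-t}\sum_z\phi(z)e^{-\gamma\|z\|^2}.\qquad\blacksquare$$

*Proof of Theorem 2.* By continuity we may assume that the joint law of $(U,V)$ is rational. By padding codewords with boundedly many zeros, we may assume that $n$ is a multiple of its common denominator.

Let $\mathcal T$ be the set of vectors $u$ such that $(|u_1|,\dots,|u_n|)$ has empirical distribution equal to the law of $|U|$. This set is invariant under sign changes. Since $U$ is symmetric, each element of $\mathcal T$ has probability exactly $2^{-nH(U)}$ under $n$ independent copies of $U$. The standard estimate for type classes gives $|\mathcal T|=2^{nH(U)+o(n)}$.

Let $\phi$ be the law of the difference of two independent uniform elements of $\mathcal T$. It satisfies the hypotheses of Lemma 3. By the two facts just noted,
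$$\phi(0)=2^{-nH(U)+o(n)},\qquad\sum_z\phi(z)e^{-\gamma\|z\|^2}\le2^{-n\Delta+o(n)}.$$
There are $2^{nH(U,V)+o(n)}$ pairs in $\mathcal T^2$ whose joint empirical distribution is the law of $(U,V)$. These pairs alone give
$$\sum_z\phi(z)\prod_jP(z_j)\ge2^{-nE+o(n)}.$$
Lemma 3 now shows that either $M^s\le2^{n(E-H(U))+o(n)}$ or $M^t\le2^{n(E-\Delta)+o(n)}$. ∎

## 3. The upper bounds for $t\ge3$

### The cases $3\le t\le10$

Let $U,V$ take values in $\{0,\pm1\}$. Let the events $U\ne0$ and $V\ne0$ be independent, each of probability $p$. Choose the signs symmetrically, in such a way that $U=V$ with probability $P(0)/(P(0)+P(2))$ given that both are nonzero. Then $H(U)=h(p)+p$, and
$$E=\log\frac{4^s}{\binom{2s}s}+2p(1-p)\log\frac{s+1}s+p^2\log\frac{(s+1)(s+2)}{s^2+s+1},$$
$$\Delta=-\log\Big(1-2p(1-p)(1-e^{-\gamma})-\tfrac12p^2(1-e^{-4\gamma})\Big).$$
The following choices give the upper bounds in Theorem 1(a). The last column is rounded up.

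| $t$ | $p$ | $E$ | $H(U)$ | $\Delta$ | bound of Theorem 2 |
|---|---|---|---|---|---|
| 3 | 0.09 | 1.51715 | 0.52647 | 0.03038 | 0.49560 |
| 4 | 0.1607 | 1.59291 | 0.79668 | 0 | 0.39823 |
| 5 | 0.142 | 1.79174 | 0.73145 | 0.02206 | 0.35394 |
| 6 | 0.199 | 1.83500 | 0.91892 | 0 | 0.30584 |
| 7 | 0.18 | 1.98242 | 0.86008 | 0.01594 | 0.28093 |
| 8 | 0.23 | 2.01196 | 1.00801 | 0 | 0.25150 |
| 9 | 0.211 | 2.12981 | 0.95439 | 0.01203 | 0.23531 |
| 10 | 0.256 | 2.15163 | 1.07665 | 0 | 0.21517 |

### Proof of Theorem 1(b)

Here $s\ge6$. Put $\ell=\lceil(2\pi s)^{1/4}\rceil$, and let $U,V$ be independent and uniform on $\{1,\dots,\ell\}-\frac{\ell+1}2$. Then $\mathbb E(U-V)^2=(\ell^2-1)/6$. For $|z|\le\ell-1$,
$$\ln\frac{P(0)}{P(z)}=\sum_{i=1}^{|z|}\ln\frac{s+i}{s-i+1}\le\sum_{i=1}^{|z|}\frac{2i-1}{s-i+1}\le\frac{z^2}{s-\ell+2}.$$
We use the standard Wallis bounds $\sqrt{\pi k}\le4^k/\binom{2k}k\le\sqrt{\pi(k+1/3)}$. They give
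$$E\ln2\le\tfrac12\ln\big(\pi(s+\tfrac13)\big)+\eta,\qquad\eta=\frac{\ell^2-1}{6(s-\ell+2)}.\tag{1}$$

We have $\eta\le4/15$. Indeed, $\ell\ge3$ always; if $\ell=3$ then $s\ge6$; if $\ell=4$ then $s\ge13$; and if $\ell\ge5$ then $s>(\ell-1)^4/(2\pi)>\ell^2$. On the other hand,
$$\tfrac12\ln\frac t{s+1/3}\ge\tfrac12\ln\frac{33}{19}>\frac4{15}.$$
Hence $E<\frac12\log(\pi t)\le2\log\ell=2H(U)$. It follows that $(E-H(U))/s\le E/(2s)\le E/t$, so Theorem 2 gives
$$R_B(t)\le \frac Et<\frac{\log(\pi t)}{2t}.$$
Shannon entropy is at least collision entropy, so $H_t\ge\log\big(4^t/\binom{2t}t\big)\ge\frac12\log(\pi t)$. Finally $\eta=O(t^{-1/2})$, and (1) gives the asymptotic assertion. ∎

## 4. The upper bound for $t=2$

Like Cohen, Litsyn and Zémor [2], we compare the number of close pairs of codewords with the number of available differences. To produce close pairs we use the pairs of matrices behind the recent improvements of the linear programming bounds for binary codes [12–16].

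For a positive semidefinite matrix $\tau$, write $S(\tau)=-\operatorname{Tr}\tau\log\tau$.

**Theorem 4.** Let $A_0,A_1$ be positive semidefinite $d\times d$ matrices with $\operatorname{Tr}(A_0^2+A_1^2)=1$. Put
$$\chi=S(A_0^2)+S(A_1^2)-S(A_0^2+A_1^2),\qquad\delta=\tfrac12-\operatorname{Tr}A_0A_1.$$
Then $R_B(2)\le\max\{\chi,(1+\delta)/2\}$.

Salmon [15] showed that such pairs yield feasible solutions of Delsarte's linear program. We need solutions whose positive part has controlled mass, so we give a direct construction. It is a matrix version of the eigenfunction method of Friedman–Tillich and Navon–Samorodnitsky [17, 18].

**Lemma 5.** Let $\varepsilon>0$ and let $n$ be large. There is a nonnegative function $\Psi(x)=\sum_\xi\psi(\xi)(-1)^{\xi\cdot x}$ on $\mathbb F_2^n$ such that $\psi\ge0$, $\psi(0)=1$, $\Psi(0)\le2^{(\chi+\varepsilon)n}$, and
$$\sum_{j=1}^n\psi(\xi+e_j)\ge(1-2\delta-\varepsilon)n\,\psi(\xi)\quad\text{for all }\xi.$$

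*Proof.* The symmetric group $\mathfrak S_n$ acts on $(\mathbb C^d)^{\otimes n}$ by permuting factors. Let $\mathfrak S_\xi$ be the stabiliser of $\xi\in\mathbb F_2^n$. Counting orbits on matrix units shows that the commutant of $\mathfrak S_\xi$ has dimension at most $m=(n+1)^{2d^2}$. So the representation of $\mathfrak S_\xi$ has at most $m$ irreducible summands, counted with multiplicity.

*Step 1: projections.* Put $\tau=A_0^2+A_1^2$ and
$$D_1=2^{n(S(A_0^2)+S(A_1^2)+\varepsilon/3)},\qquad D_2=2^{n(S(\tau)-\varepsilon/3)}.$$
Let $\Pi$ project onto the sum of all irreducible $\mathfrak S_n$-subrepresentations of dimension at least $D_2$. Let $\Pi_\xi$ project onto the sum of all irreducible $\mathfrak S_\xi$-subrepresentations of dimension at most $D_1/\binom n{|\xi|}$.

Every operator that commutes with $\mathfrak S_\xi$ commutes with $\Pi_\xi$. In particular $Q_\xi=\Pi\Pi_\xi$ is an orthogonal projection. The bound on the number of summands gives
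$$\operatorname{rank}(1-\Pi)\le mD_2,\qquad\sum_\xi\operatorname{rank}Q_\xi\le(n+1)mD_1.\tag{2}$$

Set $A_\xi=A_{\xi_1}\otimes\dots\otimes A_{\xi_n}$. We claim that
$$\sum_\xi\operatorname{Tr}(1-Q_\xi)A_\xi^2\le\operatorname{Tr}(1-\Pi)\tau^{\otimes n}+\sum_\xi\operatorname{Tr}(1-\Pi_\xi)A_\xi^2=o(1).\tag{3}$$
The inequality holds because $\Pi$ and $\Pi_\xi$ commute. For a density matrix $\sigma$, the law of large numbers shows that all but $o(1)$ of the trace of $\sigma^{\otimes n}$ comes from eigenvalues of size $2^{-nS(\sigma)+o(n)}$. Together with (2), this shows that the first term is $o(1)$.

For the second term, consider the density matrix $\bigoplus_\xi A_\xi^2\cong(A_0^2\oplus A_1^2)^{\otimes n}$. An eigenvalue of $A_\xi^2$ on $\ker\Pi_\xi$ has multiplicity more than $D_1/\binom n{|\xi|}$, and it recurs for every $\xi$ of the same weight. Its total multiplicity exceeds $D_1$, so it is smaller than $1/D_1$. Such eigenvalues have total mass $o(1)$. This proves (3).

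*Step 2: an eigenvector.* Consider families $G=(G_\xi)$ of Hermitian operators with $\pi G_\xi\pi^{-1}=G_{\pi\xi}$ for all $\pi\in\mathfrak S_n$. Give them the inner product $\sum_\xi\operatorname{Tr}G_\xi G'_\xi$. The operator $(LG)_\xi=\sum_jG_{\xi+e_j}$ on such families is self-adjoint, with norm at most $n$. The family $A=(A_\xi)$ satisfies $\|A\|=1$ and $\langle A,LA\rangle=(1-2\delta)n$.

Let $\mathcal V$ be the subspace of families with $G_\xi=Q_\xi G_\xi Q_\xi$. By (3), the element $(Q_\xi A_\xi Q_\xi)$ of $\mathcal V$ is within $o(1)$ of $A$. So the maximum $\lambda$ of $\langle G,LG\rangle$ over unit vectors $G\in\mathcal V$ is at least $(1-2\delta-o(1))n$.

For Hermitian $X,Y$ we have $\operatorname{Tr}|X||Y|\ge\operatorname{Tr}XY$. Replacing each $G_\xi$ by $|G_\xi|$, we may therefore choose a maximiser with every $G_\xi\succeq0$. It satisfies the eigenvalue equation $Q_\xi(LG)_\xi Q_\xi=\lambda G_\xi$.

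The operator $(LG)_\xi$ is positive semidefinite, is supported on the range of $\Pi$, and commutes with $\mathfrak S_\xi$. It therefore commutes with $Q_\xi$, and so
$$(LG)_\xi\succeq Q_\xi(LG)_\xi Q_\xi=\lambda G_\xi.\tag{4}$$

*Step 3: the function.* Put
$$\Psi(x)=\operatorname{Tr}\Big[\Big(\sum_\xi(-1)^{\xi\cdot x}G_\xi\Big)^2\Big]\ge0,\qquad\text{so that}\qquad\psi(\xi)=\sum_\zeta\operatorname{Tr}G_\zeta G_{\zeta+\xi}\ge0.$$
Then $\psi(0)=1$, and (4) gives $\sum_j\psi(\xi+e_j)\ge\lambda\psi(\xi)$.

The operator $\Sigma=\sum_\xi G_\xi\succeq0$ commutes with $\mathfrak S_n$ and is supported on the range of $\Pi$. So each of its nonzero eigenvalues has multiplicity at least $D_2$. By Cauchy–Schwarz and (2),
$$\Psi(0)=\operatorname{Tr}\Sigma^2\le\frac{(\operatorname{Tr}\Sigma)^2}{D_2}\le\frac{\sum_\xi\operatorname{rank}Q_\xi}{D_2}\le2^{(\chi+\varepsilon)n}.\qquad\blacksquare$$

*Proof of Theorem 4.* Let $C$ be a $B_2$ code of size $M$. Put $w=(\delta+\varepsilon/2)n+\frac12$ and $f(x)=2(w-|x|)\Psi(x)$. Since $n-2|x|=\sum_j(-1)^{x_j}$, the Fourier coefficient of $f$ at $\xi$ is
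$$\sum_j\psi(\xi+e_j)-(n-2w)\psi(\xi)\ge\psi(\xi).$$
These coefficients are nonnegative, and the one at $0$ is at least 1. Hence $\sum_{x,y\in C}f(x\oplus y)\ge M^2$.

The integer differences $x-y$ of ordered pairs of distinct codewords are distinct. So for $a\ne0$, at most $2^{|a|}$ ordered pairs have $x\oplus y=a$. Also $f\le2w\Psi$, $f(a)\le0$ for $|a|\ge w$, and $\sum_a\Psi(a)=2^n$. Therefore
$$M^2\le2w\big(M\,2^{(\chi+\varepsilon)n}+2^{n+w}\big).$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

### Choosing the matrices

Let $\Gamma$ be a density matrix in $2\times2$ block form, and let $J=\operatorname{diag}(I,-I)$. The pair $A_0=\sqrt{\Gamma/2}$, $A_1=JA_0J$ has
$$\chi=1+S(\Gamma)-S(\Gamma_{00})-S(\Gamma_{11}),\qquad\delta=2\|(\sqrt\Gamma)_{01}\|_{\rm HS}^2.\tag{5}$$

**An explicit choice.** Use blocks of sizes 1 and 2, and take
$$N=\begin{pmatrix}1296&396&0\\396&317&56\\0&56&16\end{pmatrix},\qquad\Gamma=\frac{N^2}{2100265}.$$
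Here $N=uu^\top+vv^\top\succeq0$, with $u=(36,11,0)^\top$ and $v=(0,14,4)^\top$. We get $\delta=313632/2100265<0.14933$.

To seven places, the nonzero eigenvalues of $\Gamma$ are $0.9823325$ and $0.0176675$. Those of its diagonal blocks are $0.8743811$, $0.1246447$ and $0.0009743$. Thus $\chi<0.57461$, and Theorem 4 gives $R_B(2)\le0.57467$.

**The constant 0.57458.** For density matrices $\sigma_0,\sigma_1$ with mean $\bar\sigma$, put
$$\chi_{\rm H}=S(\bar\sigma)-\tfrac12S(\sigma_0)-\tfrac12S(\sigma_1),\qquad p_{\rm e}=\tfrac12\operatorname{Tr}(\sigma_0\bar\sigma^{-1/2}\sigma_1\bar\sigma^{-1/2}),$$
with inverses taken on the support. Let $W=2^{-1/2}(\sigma_0^{1/2}\ \ \sigma_1^{1/2})$ and $\Gamma=W^*W$. Then $WW^*=\bar\sigma$, $\Gamma_{ii}=\sigma_i/2$ and $\sqrt\Gamma=W^*\bar\sigma^{-1/2}W$. So (5) gives $(\chi,\delta)=(\chi_{\rm H},p_{\rm e})$.

We use the following result of Salmon [16, Theorem 1.1 and Remark 1.2]. Let $\mathsf K,\mathsf E$ be the complete elliptic integrals, let $0<\kappa<1$, and put $\kappa'=\sqrt{1-\kappa^2}$ and $\delta_\kappa=\frac12-\mathsf E(\kappa)/\pi$. Among finite-dimensional pairs $\sigma_0,\sigma_1$ that are exchanged by a unitary and have $p_{\rm e}<\delta_\kappa$, the infimum of $\chi_{\rm H}$ is
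$$\mathcal J=\frac12+\frac1{\ln2}\Big(\frac{\ln\kappa}4+\frac{\kappa'^2\,\mathsf K(\kappa)\mathsf K(\kappa')}{2\pi}\Big).$$

For $\kappa^2=0.9031$ we have $\mathsf E(\kappa)\approx1.102227$, $\mathsf K(\kappa)\approx2.592919$ and $\mathsf K(\kappa')\approx1.611074$. These give $\delta_\kappa<0.14916$ and $\mathcal J<0.57457$. Theorem 4 yields $R_B(2)\le0.57458$.

## 5. Lower bounds

We prove Theorem 1(c), which also gives the lower bounds for $t\ge3$ in the table.

A set that is not a $t$-signature code contains a *circuit* of size $k\le2t$, meaning a minimal affinely dependent set $x_1,\dots,x_k$ over $\mathbb R$. A circuit satisfies $\sum\lambda_ix_i=0$ for a primitive integer vector $\lambda$ with nonzero entries and zero sum. Up to sign, $\lambda$ is determined by the set of *columns* $(x_1(j),\dots,x_k(j))\in\{0,1\}^k$ that occur. So the number of possible $\lambda$ is bounded independently of $n$.

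Let $N(\lambda)$ be the number of $v\in\{0,1\}^k$ with $\lambda\cdot v=0$. There are at most $N(\lambda)^n$ circuits with coefficient vector $\lambda$.

We use Erdős's Littlewood–Offord bound [19]: a linear equation with $k$ nonzero real coefficients has at most $\binom k{\lfloor k/2\rfloor}$ solutions in $\{0,1\}^k$. This holds because the solutions form an antichain once the variables with negative coefficients are complemented.

### Proof that $R(t)\ge\rho_t$

Put $p_k=2^{-k}\binom k{\lfloor k/2\rfloor}$. Then $p_{2j-1}=p_{2j}$, and $\log(1/p_{2j})=\sum_{i\le j}\log\frac{2i}{2i-1}$ has decreasing summands. It follows that $\log(1/p_k)\ge(k-1)\rho_t$ for $2\le k\le2t$.

Let $0<R<\rho_t$, and keep each word independently with probability $2^{(R-1)n}$. The expected number of surviving circuits of size $k\le 2t$ is $O(2^{kRn}p_k^n)=o(2^{Rn})$. Delete one word from each of them. ∎

### Proof that $R(3)\ge0.3385$

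Put $\beta=0.33075$ and $r=\lfloor\beta n\rfloor$. Let
$$\mathcal B=\{(u,u^3,u^5):u\in\mathbb F_{2^r}\}\subseteq\mathbb F_2^{3r}.$$
By the BCH bound, no two, four or six distinct elements of $\mathcal B$ sum to zero. So any four or six elements of $\mathcal B$ with zero sum split into pairs of equal elements.

Choose a uniformly random affine map $\Phi:\mathbb F_2^n\to\mathbb F_2^{3r}$, and let $C_0=\Phi^{-1}(\mathcal B)$. Its expected size is $\mu=2^{n-2r}\ge2^{0.3385n}$.

Call two words *balanced* if their Hamming distance lies in $[0.448n,0.552n]$. Since $h(0.448)<0.9922<3\beta$, the expected number of unbalanced pairs of distinct words of $C_0$ with the same image is
$$O(\mu\,2^{h(0.448)n-3r})=o(\mu).$$
Delete one word from each such pair. It now suffices to show, for each $\lambda$ with $k\le6$ entries, that the expected number of surviving circuits is $o(\mu)$. Deleting one word from each circuit then leaves a $3$-signature code of expected size $(1-o(1))\mu$.

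For a circuit, let $D\subseteq\mathbb F_2^k$ be its space of affine relations over $\mathbb F_2$. It contains the nonzero vector $\lambda\bmod2$. The words are distinct, so every nonzero element of $D$ has weight 4 or 6. Hence either $\dim D=1$, or $k=6$ and, after reordering, $D=\{0,111100,110011,001111\}$. In both cases the images $\Phi(x_1),\dots,\Phi(x_k)$ are uniformly distributed subject to the relations in $D$.

**Case 1: $\dim D=1$.** Suppose $\lambda$ has $2j$ odd entries, where $j\in\{2,3\}$. If the circuit lies in $C_0$, the corresponding $2j$ images split into equal pairs. So the circuit lies in $C_0$ with probability $O(2^{r(k-j)-3r(k-1)})$. It is therefore enough to show that at most $2^{bn+o(n)}$ circuits can survive, for some
$$b<1+(2k+j-5)\beta.$$

* For $(k,j)=(4,2)$, we have $N(\lambda)\le6$, and $\log6<2.59<1+5\beta$.
* For $(k,j)=(5,2)$, parity leaves 8 choices on the positions with odd coefficients, and each has at most one extension. So $N(\lambda)\le8$, and $3<1+7\beta$.
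* For $(k,j)=(6,2)$, there are again 8 choices on the positions with odd coefficients. Among the four subset sums of the two even coefficients, at most one value is repeated, and it occurs only twice. By Erdős's bound, at most 6 of the 8 choices require that value. So $N(\lambda)\le14$, and $\log14<3.81<1+9\beta$.
* For $(k,j)=(6,3)$ and $N(\lambda)\le19$, we have $\log19<4.25<1+10\beta$.

There remains $(k,j)=(6,3)$ with $N(\lambda)=20$. A surviving circuit splits into three pairs with equal images, and these pairs are balanced. Fix the pairing and complement the words with negative coefficients. The pairs remain balanced. By the equality case of Sperner's theorem, the permitted columns are now exactly the 20 vectors of weight 3.

Eight of these columns separate all three pairs, and twelve separate exactly one pair. If $\alpha n$ columns are of the first kind, the three distances sum to $(1+2\alpha)n\le3(0.552)n$. Thus $\alpha\le0.328$. The number of such circuits is at most $2^{bn+o(n)}$, where
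$$b=\max_{\alpha\le0.328}\big(h(\alpha)+3\alpha+(1-\alpha)\log12\big).$$
The function increases on $[0,0.4]$, so $b<4.3060<4.3075=1+10\beta$, as required.

**Case 2: $\dim D=2$.** Here $x_1\oplus x_2=x_3\oplus x_4=x_5\oplus x_6=:a$. Let $N_0$ and $N_1$ be the numbers of permitted columns at coordinates where $a$ is $0$ and $1$, respectively. They count the solutions $\epsilon\in\{\pm1\}^3$ of
$$\sum_{i=1}^3(\lambda_{2i-1}+\lambda_{2i})\epsilon_i=0\qquad\text{and}\qquad\sum_{i=1}^3(\lambda_{2i-1}-\lambda_{2i})\epsilon_i=0.$$
If neither equation is trivial, then $N_0,N_1\le4$. If one is trivial, the other has three nonzero coefficients. Its number of solutions is then even and at most 3, hence at most 2. In all cases $N_0+N_1\le10$.

Suppose the circuit lies in $C_0$ and $\Phi(x_1)\ne\Phi(x_2)$. Then the three unordered pairs of images coincide, an event of probability $O(2^{2r-12r})$. The expected number of such circuits is $O(10^n2^{-10r})=o(\mu)$.

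Suppose instead that $\Phi(x_1)=\Phi(x_2)$. Then all three pairs have equal images, and the probability that this happens within $C_0$ is $O(2^{3r-12r})$. In a surviving circuit $x_1,x_2$ are balanced, so there are at most
$$2^n\max\{4^n,\ 8^{0.552n}2^{0.448n}\}=2^{3.104n}$$
candidates. Since $3.104-9\beta<0.13$, their expected number is also $o(\mu)$. ∎

This completes the proof of Theorem 1.

## 6. The convolution inequality stated in [9]

Let $m=\lceil k/2\rceil$, let $b$ be the Bernoulli distribution with parameter $p=m/(k+1)$, and put $c_k=\|b^{*k}\|_\infty$. Theorem 2.2 of [9] asserts that
$$\|f_1*\dots*f_k\|_\infty\ge c_k^{\,n}\prod_i\|f_i\|_1$$
for functions on $\{0,1\}^n$. Its induction on $n$ interchanges a maximum and a sum, and the statement fails for every $k\ge2$.

For $k=3$, take the uniform distributions on $\{00,11\}$, $\{01,10\}$ and $\{0,1\}^2$. Their convolution has maximum $1/8$, whereas $c_3^2=9/64$.

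For any $k\ge3$, put $g=(1,-1)$. Take $f_{1,2}=b\otimes b\pm\varepsilon\,g\otimes g$, and $f_i=b\otimes b$ for $i\ge3$. For small $\varepsilon>0$ these are probability distributions. Their convolution is
$$b^{*k}\otimes b^{*k}-\varepsilon^2\,w\otimes w,\qquad w=g*g*b^{*(k-2)}=\frac{\partial_p^2\,b^{*k}}{k(k-1)}.$$
The sign of $w(j)$ is that of $(j-kp)^2-j(1-p)^2-(k-j)p^2$. This is negative at both modes $j=m-1$ and $j=m$ of $b^{*k}$. So the maximum is below $c_k^2$ for small $\varepsilon$.

For $k=2$, even the special case of a single set fails. The twelve words $00000$, $11111$ and the cyclic shifts of $11000$ and $11010$ form a $B_2$ code. Each sum thus has at most 2 ordered representations, whereas $c_2^5\cdot12^2=(4/9)^5\cdot144>2.49$.

We do not know whether the bounds on $R_B(t)$, $t\ge3$, that would have followed from this inequality are true.
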